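\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\FP}{\mathcal{P}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\catL}{\mathcal{L}}
\newcommand{\catM}{\mathcal{M}}
\newcommand{\bd}{\partial}
\newcommand{\conset}{\{\wedge,\vee\}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

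\title{Cube categories and cartesian models of higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a model structure for $(\infty,1)$-categories on the presheaves over every cube category without reversals, and show that it is cartesian monoidal with exactly three exceptions. For cubical sets with connections we extend cartesian monoidality to $(\infty,n)$-categories for all $n \leq \infty$, by proving it for all of the comical model structures. We also answer a question of Doherty: on the sixteen standard cube categories without reversals, triangulation creates the weak equivalences unless there are symmetries but no diagonals, in which case it neither preserves nor reflects them.
\end{abstract}

\maketitle

\section{Introduction}

Cubical sets give combinatorial models of higher categories, but the term covers many different presheaf categories. Every cube category contains faces and projections. Depending on the application, one adds connections, symmetries, diagonals, reversals, or less familiar operations. In this paper we determine which of these choices model $(\infty,1)$-categories, and for which of them the cartesian product is homotopically correct.

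Our starting point is the work of Doherty \cite{Doh}. He constructs model structures for $(\infty,1)$-categories over the twelve cube categories generated by at least one connection and, optionally, symmetries and diagonals. He proves cartesian monoidality for the three of these which have neither symmetries nor diagonals. His weak equivalences are defined by forgetting down to faces and projections, a procedure which gives the wrong homotopy types when there are no connections \cite[Rmk.~4.2]{Doh}.

We use instead the $\infty$-category
\[
LX = \colim_{\Box^n \to X}\, [1]^n
\]
obtained by gluing the cubes of $X$, and call a map a \emph{categorical equivalence} if $L$ inverts it. This makes sense for any monoidal category of monotone maps between cubes which contains the faces and projections, with no reference to generators.

\begin{thm*}[cf Theorem \ref{model}]
For every cube category without reversals, the monomorphisms and the categorical equivalences define a model structure on cubical sets which is Quillen equivalent to the Joyal model structure.
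\end{thm*}

This recovers the cubical Joyal model structures of \cite{DKLS} and the left-induced model structures of \cite{Doh}. The hypothesis on reversals is necessary (Remark \ref{reversal}). Our second result settles cartesian monoidality in the same generality.

\begin{thm*}[cf Theorem \ref{cartesian}]
This model structure is cartesian monoidal, except for precisely three cube categories: the minimal one, and those obtained from it by adding only symmetries or only diagonals.
\end{thm*}

In particular, cartesian cubical sets, which have symmetries and diagonals but no connections, form a cartesian closed model of $(\infty,1)$-categories.

Cartesian monoidality also extends in the direction of categorical dimension. The \emph{comical model structures} of \cite{CKM,DKM} on marked cubical sets include models of $(\infty,n)$-categories for all $0 \leq n \leq \infty$. They are defined over the four cube categories without symmetries, diagonals or reversals generated by a set of connections.

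\begin{thm*}[cf Proposition \ref{gray-cartesian} and Theorem \ref{comical}]
Each comical model structure is cartesian monoidal if and only if the cube category contains a connection. In that case the natural map from the pseudo Gray tensor product to the cartesian product is a trivial cofibration.
\end{thm*}

Finally, Doherty asks whether triangulation creates the weak equivalences of his induced model structures \cite[Rmk.~4.14]{Doh}. We answer this in all cases, for both $(\infty,1)$-categories and $\infty$-groupoids.

\begin{thm*}[cf Theorem \ref{triangulation}]
Consider a cube category generated by some selection of connections, symmetries and diagonals. If it has symmetries but no diagonals, then triangulation neither preserves nor reflects weak equivalences. In every other case triangulation creates the weak equivalences and is a left Quillen equivalence.
\end{thm*}

As a consequence, the model structures of Doherty and of Hackney and Rovelli \cite[Prop.~2.3]{HR} over the category of all monotone maps between cubes coincide.

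\subsection*{Related work}

The equivalence of the cubical Joyal model structures with quasicategories is due to Doherty, Kapulkin, Lindsey and Sattler \cite{DKLS} in the presence of connections, and to Doherty \cite{Doh0}, \cite[\S 3.1]{Doh} for minimal cubical sets. For $\infty$-groupoids, the counterparts of our first two theorems belong to the theory of test categories; see \cite{Cis,Jar,Mal} and especially \cite{BM}. Campion \cite{Cam} proves that the full subcategory of lax cubes is dense in $(\infty,\infty)$-categories. The difficulty in our density statement, Theorem \ref{dense}, is that cube categories are not full.

We owe to \cite[\S 3]{Doh} the \emph{standard decomposition cubes} and their ordering by tail length. They supply the homotopy in Proposition \ref{contraction} and the open boxes in Proposition \ref{gray-cartesian}; the new ingredient in the latter is the control of markings. When there are both symmetries and diagonals, triangulation is known to be a restriction functor \cite{Sat,SW,CS,ACCRS}, and Lemma \ref{tame-cartesian} is a form of this observation. The $\infty$-groupoid half of our last theorem is accordingly known in those cases. Testing a cubical model on quotients of cubes by automorphisms is an idea from the semantics of cubical type theory; see \cite{ACCRS,CStalk}.

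\subsection*{Organization of the paper}

Section \ref{sec background} fixes definitions and lists the cube categories without connections. Section \ref{sec comparison} compares an arbitrary cube category with the minimal one and proves the density theorem, from which Section \ref{sec model} derives the model structure. Section \ref{sec cartesian} treats cartesian products, first without and then with markings. Section \ref{sec triangulation} concerns triangulation.

\section{Background}\label{sec background}

\subsection{Cube categories}

Write $[1]^n = \{0 \leq 1\}^n$. The \emph{face} $\bd_{i,\varepsilon}$ inserts the constant $\varepsilon$ in position $i$, and the \emph{projection} $\sigma_i$ deletes coordinate $i$. We denote the product of maps between cubes by $\otimes$.

\begin{Def}
A \emph{cube category} is a subcategory $\Box$ of $\Set$ with objects $[1]^n$, $n \geq 0$, which contains the faces and projections and is closed under $\otimes$. It is \emph{monotone} if all of its maps preserve order. We write $\cSet_\Box$ for its category of presheaves of sets, and $\Box^n$ for the presheaf represented by $[1]^n$.
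\end{Def}

The most common additional maps are the \emph{connections} $\wedge, \vee \colon [1]^2 \to [1]$, the \emph{transposition} $\Sigma(x,y) = (y,x)$, the \emph{diagonal} $\delta(x) = (x,x)$ and the \emph{reversal} $\rho(x) = 1-x$. For $B \subseteq \FP = \{\wedge,\vee,\Sigma,\delta\}$, let $\Box_B$ be the smallest cube category containing $B$, and $\cSet_B$ its presheaf category. We call these sixteen categories \emph{standard}. The largest, $\Box_\FP$, contains all monotone maps.

There are other monotone cube categories, such as that of \cite{KR}. Another consists of the monotone maps which do not increase Hamming distance. It contains $\Box_{\wedge\vee\Sigma}$ and the map $(x \wedge y, x \vee y)$, but not $\delta$.

\begin{lem}\label{four}
A cube category is monotone if and only if it does not contain $\rho$. The monotone cube categories containing neither connection are $\Box_\varnothing$, $\Box_\Sigma$, $\Box_\delta$ and $\Box_{\Sigma\delta}$.
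\end{lem}

\begin{proof}
A cube category is closed under fixing inputs and deleting outputs. A non-monotone map has a coordinate which decreases along some edge, and so yields $\rho$.

Let $f$ be a non-constant coordinate of a map in a monotone cube category without connections. If a minimal element of $f^{-1}(1)$ had two entries equal to $1$, fixing the other entries would yield $\wedge$. So $f$ is a disjunction of variables, and it is a single variable because $\vee$ is absent. Thus all coordinates of all maps are constants or variables. A map which repeats a variable yields $\delta$, and a map in which two variables appear out of order yields $\Sigma$. The four listed categories consist of all maps with such coordinates in which, respectively, both features are forbidden, only repetition is forbidden, only disorder is forbidden, and neither is forbidden. The claim follows.
\end{proof}

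Conjugation by the maps $\rho^{\otimes n}$ is an involution of $\Box_\FP$ which exchanges $\wedge$ with $\vee$ and $\bd_{i,0}$ with $\bd_{i,1}$. All of our statements are invariant under it, up to passing to opposite categories. We refer to this as \emph{duality}.

For $A \subseteq \conset$, call a non-empty composite of projections and connections in $\Box_A$ a \emph{degeneracy}. We use the following standard facts; see \cite{GM} and \cite[\S 2.3]{Doh}.
\begin{enumerate}
\item[(E1)] Every map of $\Box_A$ is uniquely an identity or degeneracy followed by a composite of faces. The second factor is trivial exactly when no coordinate is constant.
\item[(E2)] Every cube of $X \in \cSet_A$ is uniquely $x\alpha$ with $x$ non-degenerate and $\alpha$ an identity or degeneracy. Monomorphisms are built, skeleton by skeleton, from pushouts of the boundary inclusions $\bd\Box^n \to \Box^n$.
\item[(E3)] If $\alpha = (\alpha_1,\ldots,\alpha_n)$ is in $\Box_A$ and $j < j'$, then every variable on which $\alpha_j$ depends strictly precedes every variable on which $\alpha_{j'}$ depends.
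\end{enumerate}
The last of these is immediate by induction on generators.

\subsection{The $\infty$-category of a cubical set}

Let $\Box$ be monotone. We write $\PSh(\Box)$ for the $\infty$-category of presheaves of spaces on $\Box$. The inclusion $\cSet_\Box \subseteq \PSh(\Box)$ preserves products, coproducts, filtered colimits and pushouts along monomorphisms.

\begin{Def}
Let $L = L_\Box \colon \PSh(\Box) \to \Cat$ be the colimit-preserving extension of the functor $\ell \colon \Box \to \Cat$ which regards $[1]^n$ as a poset. A \emph{categorical equivalence} is a map inverted by $L$. Write $|X|$ for the groupoid completion of $LX$. A \emph{weak homotopy equivalence} is a map inverted by $|-|$.
\end{Def}

The functor $|-|$ preserves colimits and sends representables to points, so for a cubical set $X$ the space $|X|$ is the classifying space of its category of elements. Colimit cocones in $\Cat$ are jointly essentially surjective, so every object of $LX$ is equivalent to a vertex of $X$.

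Throughout, $i \colon \Box_\varnothing \to \Box$ denotes the inclusion, and $i_! \dashv i^*$ the induced adjunction between categories of cubical sets. \emph{Triangulation} is the colimit-preserving functor $T \colon \cSet_\Box \to \sSet$ with $T\Box^n = (\Delta^1)^n$. We regard simplicial sets as objects of $\Cat$ by means of the Joyal model structure. The cubes of $X$ then induce a natural map $LX \to TX$.

\begin{lem}\label{skeletal}
For $A \subseteq \conset$, the functor $T \colon \cSet_A \to \sSet$ preserves monomorphisms and $LX \to TX$ is an equivalence. For every monotone $\Box$, the functor $i_!$ preserves monomorphisms and the natural map $L_\varnothing X \to L_\Box i_! X$ is an equivalence for $X \in \cSet_\varnothing$.
\end{lem}

\begin{proof}
A cube of $\Box^n$, or a simplex of $(\Delta^1)^n$, lies in a given face exactly when the relevant coordinates take the relevant constant values. Hence $i_!$ and $T$ preserve intersections of faces, and send $\bd\Box^n$ to the union of the proper faces. By (E2) they preserve monomorphisms. All four functors to $\Cat$ in the statement therefore preserve coproducts, pushouts along monomorphisms and sequential colimits of monomorphisms. The two natural maps are equivalences on representables, and we conclude by induction on skeleta.
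\end{proof}

Let $C$ be the colimit-preserving endofunctor of $\PSh(\Box)$ extending $- \otimes [1]$. Its right adjoint $P$ is given by $(PY)_n = Y_{n+1}$. A \emph{homotopy} from $f$ to $g$ is a map $H \colon X \to PY$ which restricts to $f$ and $g$ when the last coordinate is set to $0$ and $1$.

\begin{lem}\label{homotopy}
There is a natural equivalence $LCX \simeq LX \times [1]$ compatible with the two ends. Hence a homotopy $H$ from $f$ to $g$ induces a natural transformation $Lf \Rightarrow Lg$ whose component at a vertex $v$ is the edge $H(v)$.
\end{lem}

\begin{proof}
Both sides preserve colimits in $X$ and agree on $\Box$. Apply $L$ to the transpose $CX \to Y$ of $H$, and use naturality with respect to $v \colon \Box^0 \to X$.
\end{proof}

\subsection{Comical model structures}\label{sec comical background}

Let $A \subseteq \conset$. A \emph{marked cubical set} is an object of $\cSet_A$ with a set of \emph{marked} cubes of positive dimension, including all degenerate cubes. These form a locally presentable category $\cSet_A^+$, whose maps preserve markings. A map is \emph{entire} if its underlying map of cubical sets is invertible. Subcomplexes will always carry the induced marking.

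A cube of a product is marked when both of its components are, and a cube of a colimit is marked when it is the image of a marked cube. So $- \times Y$ preserves colimits, and $\cSet_A^+$ is cartesian closed.

A face of $\Box^n$ of any dimension \emph{fixes} some coordinates and leaves the others \emph{free}. The \emph{comical cube} $\Box^n_{j,\varepsilon}$ \cite[Def.~2.1]{DKM} is $\Box^n$, marked so that a face is unmarked if and only if
\begin{itemize}
\item it fixes coordinate $j$, or
\item it fixes some coordinate $j' \neq j$ at $\varepsilon$, and every coordinate strictly between $j$ and $j'$ at $1-\varepsilon$.
\end{itemize}
The \emph{comical open box} $\sqcap^n_{j,\varepsilon} \subseteq \Box^n_{j,\varepsilon}$ is the union of the $(n-1)$-faces other than $\bd_{j,\varepsilon}$. For $n \geq 2$, the \emph{comical marking extension} starts from $\Box^n_{j,\varepsilon}$ with all of those faces marked, and marks $\bd_{j,\varepsilon}$ as well.

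In \cite[\S 2]{DKM}, model structures on $\cSet_A^+$ are constructed for comical sets and for their saturated, $n$-trivial, and saturated $n$-trivial variants. We call all of these the \emph{comical model structures}, and need only the following properties. The cofibrations are the monomorphisms. A map with fibrant codomain is a fibration if and only if it lifts against a certain set $\mathcal J$ of trivial cofibrations. This set consists of the comical open box inclusions and some entire maps: the comical marking extensions and, according to the variant, Rezk maps and markers.

By \cite[Prop.~7.15]{JT}, a left adjoint out of $\cSet_A^+$ is therefore left Quillen once it preserves cofibrations and sends $\mathcal J$ to weak equivalences.

\section{Comparison with minimal cubical sets}\label{sec comparison}

The goal of this section is to show that $L_\Box$ is a localization for every monotone $\Box$. We first use connections to pass from $\Box_\FP$ down to $\Box_\varnothing$. A second argument, which needs no connections, then passes from $\Box_\varnothing$ up to $\Box$.

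\subsection{Cube categories with connections}

\begin{prop}\label{contraction}
Let $\Box$ be monotone and contain a connection. For all $m,n \geq 0$, the map $u \colon \Box_\varnothing^{m+n} \to i^*(\Box^m \times \Box^n)$ given by the pair of projections is a categorical equivalence.
\end{prop}

\begin{proof}
By duality, assume $\wedge \in \Box$. Put $N = m+n$ and $Z = i^*(\Box^m \times \Box^n)$. The cubes of $Z$ are certain monotone maps $[1]^k \to [1]^N$, and these define a retraction $LZ \to [1]^N$ of $Lu$. As $u$ is bijective on vertices, $Lu$ is essentially surjective, and $\Map_{LZ}(v,w)$ is non-empty exactly when $v \leq w$. It remains to see that this space is contractible for $v \leq w$.

We induct on $N$, the case $N=0$ being trivial. The statements for $(m,0)$ and $(0,m)$ are identical, so assume $n \geq 1$. Let $Z' = i^*(\Box^m \times \Box^{n-1})$. Let $j_0, j_1 \colon Z' \to Z$ append a constant last coordinate, and let $r \colon Z \to Z'$ delete the last coordinate.

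Suppose first that $v_N = 0$. The formula
\[
H(z)(x,t) = (z_1(x),\ldots,z_{N-1}(x), z_N(x) \wedge t)
\]
defines a homotopy from $j_0 r$ to $\id_Z$, and $H(v)$ is degenerate. By Lemma \ref{homotopy} and naturality, the composite
\[
\Map_{LZ}(v,w) \xrightarrow{\ r\ } \Map_{LZ'}(rv,rw) \xrightarrow{\ j_0\ } \Map_{LZ}(v,j_0rw) \xrightarrow{H(w)\circ -} \Map_{LZ}(v,w)
\]
is an equivalence. The second space is contractible by induction, hence so is the first.

Otherwise $v_N = w_N = 1$, and it suffices to show that $Lj_1$ is fully faithful. By Lemma \ref{skeletal} we may work with the monomorphism $Tj_1$. The last coordinate defines a map $TZ \to \Delta^1$. Every simplex of $TZ$ is represented by a cube $z$ of $Z$ and a chain which starts at the initial vertex of that cube. If the simplex lies over $1$, then $z_N$ is constantly $1$ by monotonicity. So $Tj_1$ is the inclusion of the fibre over $1$.

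Factor $TZ \to \Delta^1$ as a transfinite composite $TZ \to W$ of pushouts of inner horn inclusions, followed by an inner fibration. Taking the fibre over $1$ preserves colimits. It sends an inner horn inclusion over $\Delta^1$ either to itself or to an isomorphism, since an inner horn contains the face opposite vertex $0$. Hence $TZ' \to W_1$ is inner anodyne, where $W_1$ is the fibre of $W$ over $1$. As $W_1$ is a full subcategory of the quasicategory $W$, we are done.
\end{proof}

Let $i_!^h$ denote the left adjoint of $i^* \colon \PSh(\Box) \to \PSh(\Box_\varnothing)$. Comparing on representables gives $L_\Box i_!^h \simeq L_\varnothing$.

\begin{cor}\label{forget}
If $\Box$ is monotone and contains a connection, then the unit and counit of $i_!^h \dashv i^*$ are categorical equivalences. In particular $L_\varnothing i^* \simeq L_\Box$.
\end{cor}

\begin{proof}
By Proposition \ref{contraction} with $m=0$, the unit at $\Box^n_\varnothing$ is a categorical equivalence. A triangle identity gives the same for the counit at $\Box^n$. Since $L_\Box$, $i_!^h$ and $i^*$ preserve colimits, it holds for every component of the counit. The same triangle identity now gives it for every component of the unit.
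\end{proof}

\subsection{Density of monotone cube categories}

The categorical equivalences of $\PSh(\Box)$ form a strongly saturated class of small generation. Inverting them therefore gives a presentable reflective localization $a \colon \PSh(\Box) \to \catL_\Box$ \cite[Props.~5.5.4.15 \& 5.5.4.16]{HTT}. We have $L \simeq \overline{L} a$ for a colimit-preserving functor $\overline{L} \colon \catL_\Box \to \Cat$, which we wish to prove is an equivalence.

\begin{lem}\label{base}
The functor $\overline{L}$ is an equivalence for $\Box_\FP$ and for $\Box_\varnothing$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the full subcategory of posets on the cubes and the ordinals $[k]$. Since $[k]$ is a retract of $[1]^k$, we have $\PSh(\Box_\FP) \simeq \PSh(\mathcal E)$. Restriction $\PSh(\mathcal E) \to \PSh(\Delta)$ preserves colimits, sends each poset to its nerve, and has a fully faithful right adjoint. The colimit-preserving extension $L_\Delta \colon \PSh(\Delta) \to \Cat$ of $\Delta \subseteq \Cat$ also has a fully faithful right adjoint, with image the complete Segal spaces \cite{Rez,JT}. The composite of these functors is $L_\FP$, which is thus a localization. Finally, $i_!^h$ induces an equivalence $\catL_\varnothing \simeq \catL_\FP$ over $\Cat$ by Corollary \ref{forget}.
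\end{proof}

Now fix any monotone $\Box$. By Lemma \ref{base}, $i_!^h$ induces a colimit-preserving functor
\[
F \colon \Cat \simeq \catL_\varnothing \longrightarrow \catL_\Box .
\]
It satisfies $\overline{L}F \simeq \id$, and $F[1]^n \simeq a\Box^n$ naturally in the maps of $\Box_\varnothing$. We must extend this naturality, coherently, to the maps of $\Box$. Let $G$ be the right adjoint of $F$, let $M = GF$, and let $\eta \colon \id \Rightarrow M$ be the unit.

\begin{lem}\label{unit-ff}
For every $n$, the functor $\eta \colon [1]^n \to M[1]^n$ is fully faithful.
\end{lem}

\begin{proof}
We first let $M$ act on natural transformations. By Lemma \ref{homotopy}, $C$ descends to an endofunctor $\overline{C}$ of $\catL_\Box$. Since $i$ commutes with $-\otimes[1]$, there is an equivalence $F(- \times [1]) \simeq \overline{C}F$ compatible with the two ends. Let $\tau \colon M\catC \times [1] \to M(\catC \times [1])$ be the transpose of
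\[
F(GF\catC \times [1]) \simeq \overline{C}FGF\catC \longrightarrow \overline{C}F\catC \simeq F(\catC \times [1]).
\]
On each end, $\tau$ restricts to $M$ applied to the inclusion of that end. A triangle identity gives $\tau \circ (\eta \times [1]) \simeq \eta$. Consequently a natural transformation $\alpha \colon f \Rightarrow g$ induces one $Mf \Rightarrow Mg$, namely $M\alpha \circ \tau$, whose component at $\eta v$ is $\eta(\alpha_v)$.

Next, $\overline{L}$ applied to the counit gives a retraction $M\catC \simeq \overline{L}FGF\catC \to \overline{L}F\catC \simeq \catC$ of $\eta$. So for $v,w \in [1]^n$, the space $E = \Map(\eta v, \eta w)$ is non-empty exactly when $v \leq w$.

Suppose $v \leq w$. Let $e, c \colon [1]^n \to [1]^n$ be given by $e(x) = v \vee x$ and $c(x) = v$, and consider
\[
Me \colon E \longrightarrow \Map(Me(\eta v), Me(\eta w)).
\]
The transformation $\id \Rightarrow e$ is invertible at $v$ and $w$, so this map is an equivalence. The transformation $c \Rightarrow e$ is invertible at $v$, so this map factors up to homotopy through the map induced on $E$ by $Mc$. But $Mc$ factors through $M[0]$, which is terminal because $F[0] \simeq a\Box^0$ is. Hence $E$ is contractible.
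\end{proof}

\begin{thm}\label{dense}
For every monotone cube category $\Box$, the functor $L \colon \PSh(\Box) \to \Cat$ is a localization. In other words, $\ell \colon \Box \to \Cat$ is dense.
\end{thm}

\begin{proof}
Say that a map $f \colon a\Box^m \to a\Box^n$ \emph{preserves vertices} if for every vertex $v$ of $\Box^m$ there is a vertex $w$ of $\Box^n$ with $f \circ a(v) \simeq a(w)$. Such maps are closed under homotopy and composition, so they define a subcategory $\mathcal D \subseteq \catL_\Box$ on the objects $a\Box^n$. The composite
\[
\Map([1]^m,[1]^n) \xrightarrow{\ F\ } \Map(a\Box^m, a\Box^n) \simeq \Map([1]^m, M[1]^n)
\]
is composition with $\eta$. By Lemma \ref{unit-ff}, it is an equivalence onto the components of those functors which land in the essential image of $\eta$. These correspond to the maps which preserve vertices. Thus $F$ restricts to an equivalence $\Box_\FP \simeq \mathcal D$.

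Every map of $\Box$ preserves vertices, so $a|_\Box$ factors through $\mathcal D$. Hence $a|_\Box \simeq F\ell'$ for some functor $\ell' \colon \Box \to \Cat$, and applying $\overline{L}$ shows that $\ell' \simeq \ell$. Extending by colimits gives $a \simeq FL \simeq F\overline{L}a$, so $F\overline{L} \simeq \id$. As also $\overline{L}F \simeq \id$, the functor $\overline{L}$ is an equivalence.
\end{proof}

\section{The cubical Joyal model structure}\label{sec model}

We now return from presheaves of spaces to cubical sets. The following cylinder argument is modelled on those used for test categories \cite{Cis,BM}.

\begin{lem}\label{trivial-fib}
Let $\Box$ be monotone. A map $p \colon X \to Y$ in $\cSet_\Box$ with the right lifting property against all monomorphisms is a categorical equivalence.
\end{lem}

\begin{proof}
Let $J$ be the cubical set whose $n$-cubes are all functions $\{0,1\}^n \to \{0,1\}$, and let $\iota \in J_1$ be the identity function. The square $x \wedge (1-y)$ and its complement show that $\iota$ is invertible in $LJ$.

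By lifting, choose a section $s$ of $p$, and then a map $h \colon X \times J \to X$ which restricts to $\id$ and $sp$ at the two vertices of $J$. Sending an $n$-cube $x$ to $h(x\sigma_{n+1}, \mathrm{pr}_{n+1})$ is a homotopy from $\id$ to $sp$. Its value at a vertex $v$ is the image of $\iota$ under $h(v,-)$, which is invertible in $LX$. By Lemma \ref{homotopy}, $Ls$ is inverse to $Lp$.
\end{proof}

\begin{thm}\label{model}
Let $\Box$ be a monotone cube category.
\begin{enumerate}
\item There is a combinatorial model structure on $\cSet_\Box$, which we call the \emph{cubical Joyal model structure}, whose cofibrations are the monomorphisms and whose weak equivalences are the categorical equivalences.
\item The functor $L$ identifies its underlying $\infty$-category with $\Cat$.
\item The functors $\sSet \xleftarrow{\,T\,} \cSet_\varnothing \xrightarrow{\,i_!\,} \cSet_\Box$ are left Quillen equivalences, where $\sSet$ has the Joyal model structure.
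\end{enumerate}
\end{thm}

\begin{proof}
For (1), recall that the monomorphisms of a presheaf category are generated by a set. By Smith's theorem \cite[Thm.~1.7 \& Prop.~1.15]{Bek}, it suffices to check the following properties of the class $\mathcal W$ of categorical equivalences.
\begin{itemize}
\item It is closed under retracts and has the two-out-of-three property. This is clear.
\item It is accessible and accessibly embedded in the arrow category. This holds by \cite[Prop.~5.4.6.6]{HTT}, as $\mathcal W$ is the preimage of the equivalences under a functor preserving filtered colimits.
\item The monomorphisms in $\mathcal W$ are stable under pushout and transfinite composition. This holds because $L$ preserves these colimits.
\item It contains the maps which lift against all monomorphisms. This is Lemma \ref{trivial-fib}.
\end{itemize}

For (2), let $\gamma \colon \cSet_\Box \to \catM$ be the localization at $\mathcal W$, and $L' \colon \catM \to \Cat$ the conservative functor induced by $L$. The $\infty$-category $\catM$ is cocomplete, with colimits computed by homotopy colimits \cite[\S 1.3.4]{HA}. Since $L$ preserves coproducts and pushouts along monomorphisms, $L'$ preserves colimits.

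Let $\gamma^h \colon \PSh(\Box) \to \catM$ be the colimit-preserving extension of $\gamma|_\Box$, so that $L'\gamma^h \simeq L$. For a cubical set $X$, the natural map
\[
\gamma^h X = \colim_{\Box^n \to X} \gamma\Box^n \longrightarrow \gamma X
\]
is inverted by $L'$, and so is an equivalence. Conservativity also shows that $\gamma^h$ inverts categorical equivalences. By Theorem \ref{dense} we have $\gamma^h \simeq \Gamma L$ for some $\Gamma \colon \Cat \to \catM$. Then $L'\Gamma L \simeq L$ on $\PSh(\Box)$, and $\Gamma L' \gamma \simeq \gamma$ on $\cSet_\Box$. As $L$ and $\gamma$ are localizations, $\Gamma$ is inverse to $L'$.

For (3), Lemma \ref{skeletal} shows that $T$ and $i_!$ preserve monomorphisms and commute with the functors to $\Cat$. They are therefore left Quillen, and by (2) they induce equivalences of underlying $\infty$-categories.
\end{proof}

\begin{cor}\label{agree}
For $A \subseteq \conset$, this model structure on $\cSet_A$ is that of \cite{DKLS}. For $B \subseteq \FP$ containing a connection, the one on $\cSet_B$ is the left-induced cubical Joyal model structure of \cite[Thm.~4.7]{Doh}, and the weak homotopy equivalences are the weak equivalences of the induced Grothendieck model structures of that theorem.
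\end{cor}

\begin{proof}
The cofibrations agree. The weak equivalences of the cited model structures are created by $T$ in the first case, and by $Ti^*$ in the second \cite[Rmk.~4.14]{Doh}. Apply Lemma \ref{skeletal} and Corollary \ref{forget}.
\end{proof}

\begin{rmk}\label{reversal}
If $\Box$ contains $\rho$, then no functor $\cSet_\Box \to \Cat$ sends the two faces $\Box^0 \to \Box^1$ to the two objects of $[1]$, because no endofunctor of $[1]$ exchanges them. By Lemma \ref{four}, Theorem \ref{model} therefore covers every cube category for which the $1$-cube can represent the free arrow between its vertices.
\end{rmk}

\section{Cartesian monoidality}\label{sec cartesian}

In both $\cSet_\Box$ and $\cSet_A^+$, every object is cofibrant and a cartesian pushout product of monomorphisms is a monomorphism. By two-out-of-three, a model structure on either category with these cofibrations is cartesian monoidal if and only if each functor $- \times Y$ preserves weak equivalences (cf.~\cite[Lem.~5.1]{Doh}).

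\subsection{The cubical Joyal model structures}

\begin{thm}\label{cartesian}
For a monotone cube category $\Box$, the cubical Joyal model structure on $\cSet_\Box$ is cartesian monoidal if and only if $\Box$ is none of $\Box_\varnothing$, $\Box_\Sigma$, $\Box_\delta$.
\end{thm}

\begin{proof}
Suppose $\Box$ is none of these. We claim that the map $\Box^{m+n} \to \Box^m \times \Box^n$ is a categorical equivalence. By Lemma \ref{four} there are two cases. If $\Box = \Box_{\Sigma\delta}$, the map is an isomorphism. If $\Box$ contains a connection, the map is $i_!^h u$ followed by a counit, and we apply Proposition \ref{contraction} and Corollary \ref{forget}.

It follows that $L(X \times Y) \to LX \times LY$ is an equivalence for representable $X$ and $Y$. Both sides preserve colimits in each variable on $\PSh(\Box)$, so it is always an equivalence. Hence $- \times Y$ preserves categorical equivalences.

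Conversely, if the model structure is cartesian monoidal, then products of cubical sets are homotopy products. So $Z = \Box^1 \times \Box^1$ satisfies $LZ \simeq [1]^2$, and $|Z|$ is contractible. In the three exceptional cases, a $k$-cube of $Z$ is a pair of elements of $\{0,1,x_1,\ldots,x_k\}$. Thus $Z$ is the union of the subcomplexes $Q \cong \Box^2$, $Q' \cong \Box^2$ and $D \cong \Box^1$ generated by $(x_1,x_2)$, $(x_2,x_1)$ and $(x_1,x_1)$.
\begin{itemize}
\item For $\Box_\varnothing$, we have $Q \cap Q' = \bd\Box^2$, and $D$ meets $Q \cup Q'$ in its endpoints. So $|Z| \simeq S^2 \vee S^1$, as in \cite[Rmk.~3.5]{Jar}.
\item For $\Box_\Sigma$, we have $Q = Q'$, and $D$ meets $Q$ in its endpoints. So $|Z| \simeq S^1$ (cf.~\cite{BM}).
\item For $\Box_\delta$, we have $Q \cap Q' = \bd\Box^2 \cup D$, with homotopy type $S^1 \vee S^1$. So $|Z| \simeq S^2 \vee S^2$.
\end{itemize}
None of these spaces is contractible.
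\end{proof}

The geometric product $\otimes$ of cubical sets is defined by Day convolution. Every cubical set is weakly equivalent to one of the form $i_!X$, and on these the two products can be compared.

\begin{cor}
If $\Box$ is monotone and is none of $\Box_\varnothing, \Box_\Sigma, \Box_\delta$, then $i_!X \otimes i_!Y \to i_!X \times i_!Y$ is a categorical equivalence for all $X, Y \in \cSet_\varnothing$.
\end{cor}

\begin{proof}
We have $i_!X \otimes i_!Y \cong i_!(X \otimes Y)$ and $T(X \otimes Y) \cong TX \times TY$, as one checks on representables. By Lemma \ref{skeletal} and the proof above, the projections identify $L$ of either side with $TX \times TY$.
\end{proof}

\subsection{The comical model structures}

Let $A \subseteq \conset$. Our trivial cofibrations in $\cSet_A^+$ will be built by the following procedure.

\begin{lem}\label{expansion}
Let $W' \subseteq W$ be a subcomplex of a marked cubical set, and $w$ an $n$-cube of $W$. Suppose that $w$ and $w\bd_{j,\varepsilon}$ are non-degenerate and not in $W'$, while all other $(n-1)$-faces of $w$ are in $W'$. Suppose also that:
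\begin{enumerate}
\item[(M1)] $w\kappa$ is marked for every marked face $\kappa$ of $\Box^n_{j,\varepsilon}$;
\item[(M2)] if $w\bd_{j,\varepsilon}$ is marked, then so are all $(n-1)$-faces of $w$.
\end{enumerate}
Then the inclusion of $W'$ into the subcomplex generated by $W'$ and $w$ adds exactly the two non-degenerate cubes $w$ and $w\bd_{j,\varepsilon}$, and is a trivial cofibration in every comical model structure.
\end{lem}

\begin{proof}
By (E2), the underlying inclusion is a pushout of the open box inclusion. By (M1), we may form this pushout using $\sqcap^n_{j,\varepsilon} \to \Box^n_{j,\varepsilon}$. The result has the induced marking, except that $w\bd_{j,\varepsilon}$ is unmarked. If that cube is marked in $W$, then (M2) lets us mark it by a pushout of a comical marking extension.
\end{proof}

For an $m$-cube $x$ of $X$ and an $n$-cube $y$ of $Y$, let $x \otimes y$ be the $(m+n)$-cube of $X \times Y$ obtained by composing $x$ and $y$ with the two projections. These cubes form a subcomplex $X \circledast Y \subseteq X \times Y$, which is the \emph{pseudo Gray tensor product} of \cite{CKM}. Its underlying cubical set is the geometric product, and its non-degenerate cubes are the $x \otimes y$ with $x$ and $y$ non-degenerate. The cube $x \otimes y$ is marked exactly when one of $x,y$ is marked or both have positive dimension.

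The next lemma is the analogue of a result of \cite{CKM}. We include a proof because the comical cubes of that paper are marked differently.

\begin{lem}\label{gray}
For $U \to V$ in $\mathcal J$ and any $Y$, the map $U \circledast Y \to V \circledast Y$ is a trivial cofibration.
\end{lem}

\begin{proof}
If $U \to V$ is entire, then this map is a pushout of a coproduct of copies of $U \to V$, one for each vertex of $Y$.

Otherwise $U \to V$ is $\sqcap^n_{j,\varepsilon} \to \Box^n_{j,\varepsilon}$. Let $\iota$ be the top cube of $V$, which is marked. We apply Lemma \ref{expansion} to $w = \iota \otimes y$ and its face $\bd_{j,\varepsilon} \otimes y$, for the non-degenerate cubes $y$ of $Y$ in order of dimension. If a face $\kappa \otimes \kappa'$ is marked in $\Box^{n+\dim y}_{j,\varepsilon}$, then $\kappa$ is marked in $V$, and this gives (M1). For (M2), the faces $\iota \otimes y\bd$ are always marked. If $\bd_{j,\varepsilon} \otimes y$ is marked, then either $y$ is marked or both $n-1$ and $\dim y$ are positive. In either case every face $\bd_{j',\varepsilon'} \otimes y$ is marked.
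\end{proof}

We next organize the cubes of $X \times Y$ outside $X \circledast Y$ into pairs. Assume that $\wedge \in A$.

For fixed $m,n$, call a map $\phi = (\alpha,\beta) \colon [1]^d \to [1]^m \times [1]^n$ \emph{admissible} if $\alpha$ and $\beta$ are in $\Box_A$ and no coordinate of $\phi$ is constant. Call $\phi$ \emph{degenerate} if it is independent of some variable, or factors through a connection in $A$ applied to two adjacent variables. By (E1) and (E2), every cube of $X \times Y$ is uniquely of the form
\[
\langle x,y,\phi \rangle = (x\alpha, y\beta)
\]
with $x \in X_m$ and $y \in Y_n$ non-degenerate and $\phi$ admissible. By uniqueness, this cube is degenerate exactly when $\phi$ is. The non-degenerate cubes of $X \circledast Y$ are those with $\phi = \id$.

Let $\phi \neq \id$ be admissible and non-degenerate. Write
\[
\phi(s,t) = (\chi(s), t), \qquad \chi \colon [1]^q \to [1]^p, \quad t \in [1]^k,
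\]
with $k$ as large as possible. As in \cite{Doh}, $k$ is the \emph{tail length} of $\phi$. Our assumptions give $p,q \geq 1$. We call $\phi$ \emph{upper} if
\begin{equation}\label{star}
\chi_1,\ldots,\chi_{p-1} \text{ are independent of } s_q, \quad\text{and}\quad \chi_p(s) \leq s_q \text{ for all } s,
\end{equation}
and \emph{lower} otherwise. Doherty's standard decomposition cube \cite[Def.~3.12]{Doh} is
\begin{equation}\label{plus}
\phi^+(s,b,t) = (\chi_1(s),\ldots,\chi_{p-1}(s),\ \chi_p(s) \wedge b,\ t).
\end{equation}
Its face $b=1$ is $\phi$.

\begin{lem}\label{matching}
The assignment $\phi \mapsto \phi^+$ is a bijection from lower maps to upper maps.
\end{lem}

\begin{proof}
Let $\chi \colon [1]^q \to [1]^p$, with $p \geq 1$, be any monotone map without constant coordinates. Put $\phi = \chi \otimes \id_{[1]^k}$ and define $\phi^+$ by \eqref{plus}. Of the two components of a map into $[1]^m \times [1]^n$, call the one containing coordinate $p$ the \emph{main} component.

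If $\phi^+$ is admissible, so is its face $\phi$. Conversely, let $\phi$ be admissible. The coordinates of $\chi$ in the main component form a map $\chi'$ of $\Box_A$. The main component of $\phi^+$ is obtained from $\chi' \otimes \id$ by applying a connection and projections, and the other component is that of $\phi$ precomposed with the deletion of $b$. So $\phi^+$ is admissible.

We claim that $\phi^+$ is degenerate if and only if $\phi$ is degenerate or $\chi$ satisfies \eqref{star}. The map $\phi^+$ depends on $b$. No degeneracy of $\phi$ or $\phi^+$ can involve a variable $t_j$, since $t_j$ is itself a coordinate. A projection or connection involving only the variables $s$ factors $\phi^+$ exactly when it factors $\phi$. Factoring through $s_q \vee b$ would force $\chi_p = 0$. Finally, $\phi^+$ factors through $s_q \wedge b$ exactly when its restrictions to $(s_q,b) = (0,0), (1,0), (0,1)$ agree, which is \eqref{star}. This proves the claim.

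As $\chi_p$ is not constant, $\phi^+$ has tail length $k$, and it is upper whenever it is admissible and non-degenerate. So lower maps are sent injectively to upper maps. Conversely, every upper map has the form \eqref{plus}, where $\chi_p \neq 0$ by admissibility and $\chi_p \neq 1$ by maximality of the tail. By the claim, the corresponding $\phi$ is non-degenerate and $\chi$ fails \eqref{star}. This failure implies that $\phi \neq \id$ has tail length exactly $k$, and so $\phi$ is lower.
\end{proof}

\begin{lem}\label{markings}
For lower $\phi$, the cube $w = \langle x,y,\phi^+\rangle$ satisfies \textup{(M1)} and \textup{(M2)} with respect to its face $b=1$.
\end{lem}

\begin{proof}
Let $\kappa$ be a face which leaves $b$ free, and suppose that $w\kappa$ is unmarked. The non-main component of $w\kappa$ is independent of $b$, and so is marked. Hence the main component of $w\kappa$ is unmarked, and in particular non-degenerate. By (E1), the main component of $\phi^+\kappa$ is a composite of faces, so that
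\begin{equation}\label{free}
\text{every free variable of } \kappa \text{ is a coordinate of the main component of } \phi^+\kappa.
\end{equation}
The variable $b$ can only be coordinate $p$, so $\chi_p$ is constantly $1$ on $\kappa$. Since $\chi_p(0,\ldots,0) = 0$, the face $\kappa$ fixes at $1$ some variable $s_j$ on which $\chi_p$ depends. By (E3), the coordinates of the main component before $p$ depend only on variables preceding $s_j$. Those after $p$ depend only on $t$. By \eqref{free}, $\kappa$ fixes all of $s_{j+1},\ldots,s_q$.

Taking the last of $s_j,\ldots,s_q$ which is fixed at $1$, we see that $\kappa$ is unmarked in the comical cube $\Box^{q+1+k}_{q+1,1}$. All marked faces of that cube leave $b$ free, so (M1) holds.

For (M2), suppose that both components of $\langle x,y,\phi\rangle$ are marked. On the face $b=0$, the non-main component of $w$ equals that of $\langle x,y,\phi\rangle$. By (E3), the main component is independent of the variables on which $\chi_p$ depends, so it is degenerate. Hence this face is marked.

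Any remaining face $\kappa$ of codimension one leaves $b$ free. Suppose $w\kappa$ were unmarked. By the argument above, $\kappa$ is the face $s_q = 1$, and $\chi_p$ depends on $s_q$. By \eqref{free}, each of $s_1,\ldots,s_{q-1}$ occurs in the main component before position $p$. Then (E3) shows that $\chi_p = s_q$, and that no other coordinate of the main component depends on $s_q$. So the main component of $\phi^+\kappa$ is that of $\phi$, with $s_q$ renamed $b$. The main component of $w\kappa$ is therefore marked, a contradiction.
\end{proof}

\begin{prop}\label{gray-cartesian}
Let $\varnothing \neq A \subseteq \conset$. For all $X, Y \in \cSet_A^+$, the inclusion $X \circledast Y \to X \times Y$ is a trivial cofibration in every comical model structure.
\end{prop}

\begin{proof}
We exhibit the inclusion as a transfinite composite of the inclusions of Lemma \ref{expansion}. This assertion is invariant under duality, so assume $\wedge \in A$.

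By Lemma \ref{matching}, the non-degenerate cubes outside $X \circledast Y$ are partitioned into pairs $\langle x,y,\phi\rangle$, $\langle x,y,\phi^+\rangle$ with $\phi$ lower. Order these pairs first by increasing $\dim x + \dim y$, then by increasing dimension $d$ of $\phi$, and then by decreasing tail length $k$. Break ties by any well-order. We adjoin the pairs in this order. By Lemma \ref{markings}, it suffices to check that every $d$-dimensional face $\psi$ of $\phi^+$, other than $b=1$, gives a cube which is already present.

If $\psi$ has a constant coordinate, then the normal form of the resulting cube has a smaller value of $\dim x + \dim y$, so the cube is present. This covers the face $b=0$ and the faces which fix a variable $t_j$. In the remaining cases $\psi$ is admissible and
\[
\psi = (\chi'_1,\ldots,\chi'_{p-1},\ \chi'_p \wedge b,\ t)
\]
for a face $\chi'$ of $\chi$. If $\psi = \id$, the cube lies in $X \circledast Y$. If $\psi$ is degenerate, the cube is a degeneracy of a non-degenerate cube with the same $x,y$ and of dimension less than $d$, which is present. If $\psi$ is upper, its partner has dimension $d-1$, so it is present. If $\psi$ is lower, then $\chi'_p$ must be constant, and hence equal to $1$. In that case $\psi$ has tail length greater than $k$, and it is present too.
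\end{proof}

\begin{thm}\label{comical}
Let $A \subseteq \conset$. Each comical model structure on $\cSet_A^+$ is cartesian monoidal if and only if $A \neq \varnothing$.
\end{thm}

\begin{proof}
Let $A \neq \varnothing$. By Lemma \ref{gray}, Proposition \ref{gray-cartesian} and two-out-of-three, the left adjoint $- \times Y$ sends $\mathcal J$ to weak equivalences. It preserves monomorphisms, so it is left Quillen. As all objects are cofibrant, it preserves weak equivalences.

Let $A = \varnothing$. Forgetting markings and then triangulating is a left adjoint which preserves monomorphisms and sends $\mathcal J$ to weak homotopy equivalences. So every comical weak equivalence has an underlying weak homotopy equivalence. The product of $\sqcap^1_{1,1} \to \Box^1_{1,1}$ with $\Box^1$ has underlying map $\Box^1 \to \Box^1 \times \Box^1$. This is not a weak homotopy equivalence, by the proof of Theorem \ref{cartesian}.
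\end{proof}

\section{The triangulation functor}\label{sec triangulation}

We finish by determining the standard cube categories for which $LX \to TX$ is always an equivalence. The main work concerns those with diagonals and connections but no symmetries. For these we cannot induct on the skeleta of $X$, and we filter the functor of $k$-simplices instead.

\subsection{Tame functors}

Let $V_k$ be the set of monotone maps $[k] \to [1]$. It is a chain $1 > v_1 > \cdots > v_k > 0$. Let $S_k \colon \Box \to \Set$ send $[1]^n$ to the set $V_k^n$ of $k$-simplices of $(\Delta^1)^n$. We think of its elements as words in the alphabet $V_k$.

For a cubical set $X$ and a functor $S \colon \Box \to \Set$, let $X \odot S$ be their coend, formed in spaces. This construction preserves homotopy colimits in each variable. It satisfies $X \odot \Box([1]^d,-) \simeq X_d$ and $\pi_0(X \odot S_k) = (TX)_k$. Call $S$ \emph{tame} if $X \odot S$ is discrete for every cubical set $X$.

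\begin{lem}\label{tame-criterion}
If every $S_k$ is tame, then $T$ preserves monomorphisms and $LX \to TX$ is an equivalence for all $X \in \cSet_\Box$.
\end{lem}

\begin{proof}
The functor $X \mapsto X \odot S_\bullet$ from $\PSh(\Box)$ to $\PSh(\Delta)$ preserves colimits and sends $\Box^n$ to $(\Delta^1)^n$. Hence $LX \simeq L_\Delta(X \odot S_\bullet)$. Tameness says that $X \odot S_\bullet \simeq TX$, and $L_\Delta$ sends a simplicial set to the $\infty$-category which it presents.

For a monomorphism $X \to Y$, apply tameness to $Y \sqcup_X Y$. It shows that the homotopy pushout of $(TY)_k \leftarrow (TX)_k \to (TY)_k$ is discrete. Two distinct elements of $(TX)_k$ with the same image would give an essential loop in it.
\end{proof}

\begin{lem}\label{tame-cartesian}
If $\{\Sigma, \delta\} \subseteq B \subseteq \FP$, then every $S_k$ is tame on $\Box_B$.
\end{lem}

\begin{proof}
Here $\Box_B([1]^k,[1]^n) = \Box_B([1]^k,[1])^n$. Evaluation at the word $(v_1,\ldots,v_k)$ is a natural map $\Box_B([1]^k,-) \to S_k$, and it suffices to give a natural section. If $B$ has no connection, this map is bijective. Otherwise assume $\wedge \in B$ by duality. Send $0$ and $1$ to the constants, and $v_j$ to $x_1 \wedge \cdots \wedge x_j$. This embeds $V_k$ as a chain, so it preserves meets and joins. Applied letter by letter, it commutes with all generators and gives the section.
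\end{proof}

Now suppose that $\delta \in B \subseteq \{\wedge,\vee,\delta\}$. By duality, assume that $B = \{\delta\}$ or $\wedge \in B$. Fix $k$.

The \emph{reduction} of a word is obtained by deleting the letters $0$ and $1$ and then merging adjacent equal letters. Faces and diagonals do not change the reduction. A projection deletes a letter, and so does a connection, since $V_k$ is a chain. Hence the words whose reduction has length at most $d$ form a subfunctor $S^d \subseteq S_k$. We put $S^{-1} = \varnothing$.

Call $\mu \colon [1]^d \to [1]^n$ a \emph{padding} if each coordinate is a constant or a variable, every variable occurs, and the variables occur in weakly increasing order. Paddings lie in $\Box_\delta$. For a reduced word $c$ of length $d$, the assignment $\mu \mapsto \mu(c)$ is a bijection from paddings to words with reduction $c$.

Fix such a word $c$. If $\wedge \in B$, let $\preceq$ be the partial order on $\{1,\ldots,d\}$ generated by $j \preceq j'$ whenever $|j-j'| = 1$ and $c_j < c_{j'}$. If $B = \{\delta\}$, let $\preceq$ be equality. Put
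\[
D = \{x \in [1]^d \mid x_j \leq x_{j'} \text{ whenever } j \preceq j'\}, \qquad e(x)_j = \bigwedge_{j \preceq j'} x_{j'} .
\]
Then $e$ is an idempotent with image $D$. The chain $c \colon [k] \to [1]^d$ takes values in $D$, so $e(c) = c$. Moreover $e$ lies in $\Box_B$. Indeed, it is a composite of maps which act on two adjacent coordinates by $(x,y) \mapsto (x \wedge y, y)$ or $(x,y) \mapsto (x, x \wedge y)$, and each of these is a diagonal followed by a connection.

\begin{lem}\label{dichotomy}
For every $\phi \colon [1]^d \to [1]^n$ in $\Box_B$, the function $\phi|_D$ either agrees with a padding or factors through $\sigma_j|_D$ for some $j$.
\end{lem}

\begin{proof}
The identity is a padding, and the second alternative is preserved by postcomposition. So it suffices to consider a padding followed by one generator. A face or diagonal gives a padding. A projection either gives a padding or deletes the only occurrence of some variable.

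Finally, suppose that connections are present. Two adjacent coordinates of a padding include a constant, or are equal, or are consecutive variables. In each case one of them is below the other on all of $D$. So a connection acts on them as a projection does.
\end{proof}

\begin{prop}\label{tame-planar}
If $\delta \in B \subseteq \{\wedge,\vee,\delta\}$, then every $S_k$ is tame on $\Box_B$.
\end{prop}

\begin{proof}
Keep the notation above, and put $z_j = e\,\bd_{j,1}\sigma_j\, e$ for $1 \leq j \leq d$. For $x \in D$, the point $z_j(x)$ is the largest point of $D$ which agrees with $x$ away from coordinate $j$. Define subfunctors of $\Box_B([1]^d,-)$ by
\[
U_c = \{\phi \mid \phi e = \phi\}, \qquad U_{c,j} = \{\phi \mid \phi z_j = \phi\} \subseteq U_c, \qquad \bd U_c = \bigcup_j U_{c,j}.
\]

Evaluation at $c$ maps $U_c$ to $S^d$. It maps $\bd U_c$ to $S^{d-1}$, because $z_j$ factors through $[1]^{d-1}$. If $\phi \in U_c$ and $\phi|_D$ factors through $\sigma_j|_D$, then $\phi z_j = \phi e = \phi$. So by Lemma \ref{dichotomy}, every element of $U_c$ outside $\bd U_c$ is $\mu e$ for a padding $\mu$. Conversely, $\mu e(c) = \mu(c)$ is not in $S^{d-1}$, so no $\mu e$ lies in $\bd U_c$. Thus evaluation maps the complement of $\bd U_c$ bijectively onto the words with reduction $c$. It follows that
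\[
S^{d-1} \to S^d \quad\text{is a pushout of}\quad \coprod_c \bd U_c \to \coprod_c U_c ,
\]
where $c$ ranges over the reduced words of length $d$. As the latter map is injective, this is a homotopy pushout.

Let $X$ be a cubical set. It now suffices to show that $X \odot \bd U_c \to X \odot U_c$ is an injection of discrete spaces. For then each $X \odot S^d$ is discrete by induction, and so is their colimit $X \odot S_k$. Since $U_c$ is a retract of $\Box_B([1]^d,-)$, we have $X \odot U_c \simeq X_d e \subseteq X_d$.

For a non-empty $I \subseteq \{1,\ldots,d\}$, let $z_I$ be a sufficiently high power of the product of the $z_j$ with $j \in I$. These maps are monotone and satisfy $z_j(x) \geq x$ on the finite poset $D$. So for $x \in D$, the point $z_I(x)$ is their least common fixed point above $x$. Hence $z_I$ is idempotent and $z_I z_j = z_I$ for $j \in I$. Under any right action, an element is therefore fixed by $z_I$ if and only if it is fixed by all $z_j$ with $j \in I$. Applying this to maps out of $[1]^d$ and to $X_d$ gives
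\[
X \odot \bigcap_{j \in I} U_{c,j} \;=\; X \odot \bigl(\Box_B([1]^d,-)\,z_I\bigr) \;\simeq\; X_d z_I \;=\; \bigcap_{j \in I} X_d z_j ,
\]
compatibly with the maps to $X_d$. A finite union of subsets is the homotopy colimit of their intersections over non-empty sets of indices. So $X \odot \bd U_c \simeq \bigcup_j X_d z_j$, which is a subset of $X_d e$.
\end{proof}

\subsection{Symmetries without diagonals}

\begin{prop}\label{counterexample}
Let $\Box$ be a monotone cube category containing $\Sigma$ but not $\delta$. Then $T$ neither preserves nor reflects categorical equivalences, and neither preserves nor reflects weak homotopy equivalences.
\end{prop}

\begin{proof}
Let $G = \mathbb{Z}/2$ act on $\Box^2$ by transposition, and let $X = \Box^2/G$. A $k$-simplex of $TX$ is an unordered pair of elements of the chain $V_k$. Taking the sum identifies such pairs with monotone maps $[k] \to [2]$, so $TX \cong \Delta^2$.

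A cube fixed by $G$ has the form $(f,f)$. If $f$ were non-constant, restriction to an edge would give $\delta$. So $G$ acts freely away from the two vertices $(0,0)$, $(1,1)$ and their degeneracies. It follows, level by level, that $X$ is the pushout in $\PSh(\Box)$ of
\[
(\Box^2)_{hG} \longleftarrow (\Box^0 \sqcup \Box^0)_{hG} \longrightarrow \Box^0 \sqcup \Box^0 .
\]
Hence $|X|$ is the homotopy pushout of $BG \leftarrow BG \sqcup BG \to \ast \sqcup \ast$. This is the suspension of $BG$, whose second homology group is $\mathbb{Z}/2$.

The path $(0,0) \to (1,0) \to (1,1)$ defines a map $\Box^1 \sqcup_{\Box^0} \Box^1 \to X$. Its triangulation is the inner horn inclusion $\Lambda^2_1 \to \Delta^2$, but it is not a weak homotopy equivalence. So $T$ reflects neither class.

By Theorem \ref{model}, a zigzag of categorical equivalences joins $X$ to some $i_!X'$. If $T$ preserved either class, then $TX$ would be weakly homotopy equivalent to $Ti_!X' \cong TX'$. By Lemma \ref{skeletal}, the latter has homotopy type $|X'| \simeq |X|$, which is not contractible.
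\end{proof}

\begin{thm}\label{triangulation}
Let $B \subseteq \FP$.
\begin{enumerate}
\item If $\Sigma \notin B$ or $\delta \in B$, then $T \colon \cSet_B \to \sSet$ creates both the categorical equivalences and the weak homotopy equivalences. It is a left Quillen equivalence from the cubical Joyal model structure to the Joyal model structure.
\item If $\Sigma \in B$ and $\delta \notin B$, then $T$ neither preserves nor reflects either class.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1), $T$ preserves monomorphisms and $LX \simeq TX$ naturally. This follows from Lemma \ref{skeletal} if $B \subseteq \conset$. Otherwise $\delta \in B$, and it follows from Lemmas \ref{tame-criterion} and \ref{tame-cartesian} and Proposition \ref{tame-planar}. Theorem \ref{model}(2) then gives the Quillen equivalence.

In case (2), no map of $\Box_B$ increases Hamming distance. So $\Box_B$ does not contain $\delta$, and Proposition \ref{counterexample} applies.
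\end{proof}

By Corollary \ref{agree}, the question of \cite[Rmk.~4.14]{Doh} thus has a negative answer for $\Box_{\wedge\Sigma}$, $\Box_{\vee\Sigma}$ and $\Box_{\wedge\vee\Sigma}$, and a positive answer for the other nine standard cube categories with connections.

\begin{cor}
The left-induced cubical Joyal model structure on $\cSet_\FP$ of \cite{Doh} is the model structure $\cSet_{m,1}$ of \cite[Prop.~2.3]{HR}.
\end{cor}

\begin{proof}
In both, the cofibrations are the monomorphisms and the weak equivalences are created by $T$ from the Joyal model structure.
\end{proof}

\begin{rmk}
Proposition \ref{counterexample} does not rule out other model structures whose weak equivalences are defined by triangulation. Krishnan and Rudman \cite{KR} describe one, for $\infty$-groupoids, over a cube category without diagonals. We have not classified the non-standard cube categories for which $LX \to TX$ is always an equivalence.
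\end{rmk}

\end{document}
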